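# A short proof of the Liu–Vallarino–Yang theorem on maximal singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Vallarino and Yang proved that four properties of a maximal singular integral with a Hörmander kernel on an $ax+b$ group are equivalent: boundedness from $L^\infty_c$ to BMO, on every $L^p$, on some $L^p$, and from $L^1$ to $L^{1,\infty}$. We give a short, self-contained proof. One inequality for decreasing rearrangements yields the weak $(1,1)$ bound and all the $L^p$ bounds at once. No sharp maximal function, Fefferman–Stein inequality or interpolation theorem is used.

## 1. Introduction

### The theorem

Let $S=\mathbb R^n\times(0,\infty)$ be the $ax+b$ group. It carries the distance $d$ of the Riemannian metric $a^{-2}(|d\xi|^2+da^2)$ and the right Haar measure $a^{-1}d\xi\,da$. We write $dx$ for this measure, $|E|$ for the measure of $E$, and $\langle f\rangle_E$ for the mean of $f$ over $E$.

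A *Calderón–Zygmund set* (CZ set) of radius $r_R=r>0$ is a set $R=Q\times[ae^{-r},ae^r)$, where $Q$ is a dyadic cube whose side $L$ satisfies
$$e^2ar\le L<e^8ar\quad\text{if } r<1,\qquad ae^{2r}\le L<ae^{8r}\quad\text{if } r\ge1 .$$
The letters $P$ and $R$ always denote CZ sets. Put
$$R^*=\{x: d(x,R)<r_R\},\qquad \|u\|_{\rm BMO}=\sup_R\big\langle|u-\langle u\rangle_R|\big\rangle_R .$$

Let $K$ be locally integrable off the diagonal of $S\times S$, and assume
$$\sup_{x\in S}\ \sup_{r>0}\int_{r<d(x,y)\le 2r}|K(x,y)|\,dy<\infty, \tag{1}$$
$$\sup_R\ \sup_{y,y'\in R}\int_{S\setminus R^*}\big(|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\big)\,dx<\infty. \tag{2}$$
For $f$ in $L_c^\infty$, the space of bounded functions with compact support, define
$$T_Pf(x)=\int_{S\setminus P^*}K(x,y)f(y)\,dy\quad(x\in P),\qquad T^*f(x)=\sup_{P\ni x}|T_Pf(x)| .$$

**Theorem.** *Under (1) and (2), the following are equivalent.*

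- (i) *$T^*$ is bounded from $L_c^\infty$ to $\rm BMO$.*
- (ii) *$T^*$ is bounded on $L^p$ for all $p\in(1,\infty)$.*
- (iii) *$T^*$ is bounded on $L^p$ for some $p\in(1,\infty)$.*
- (iv) *$T^*$ is bounded from $L^1$ to $L^{1,\infty}$.*

As usual, boundedness means that the norm inequality holds on $L_c^\infty$. In (ii)–(iv) the sublinear operator $T^*$ then extends by density. The function $T^*f$ is measurable: for Borel representatives of $K$ and $f$, its superlevel sets are projections of Borel sets.

### Previous work

This is the main theorem of Liu, Vallarino and Yang [9, Theorem 4.1]. It builds on work of Grafakos [3] in $\mathbb R^n$ and of Hu, Yang and Yang [5] on spaces of homogeneous type. I know of no proof on $S$ other than the original one, which uses:

- a global dyadic grid on $S$, constructed in [10], and the maximal theorem for the family of all CZ sets;
- the John–Nirenberg theorem on $S$ and an extension of it to exponents below $1$;
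- medians, John–Strömberg local maximal and sharp maximal functions, and a weak-type Fefferman–Stein inequality for them;
- a separate proof that $T^*f\in L^{1,\infty}$ when $f$ has mean zero, the density of such $f$ in $L^p$, and Marcinkiewicz interpolation;
- a further Calderón–Zygmund argument for (iii)$\Rightarrow$(iv).

The proof in [5] also goes through sharp maximal functions. So does the later theorem of Liu, Meng and Yang [8], which gives the equivalence of (ii)–(iv) on non-homogeneous spaces under a pointwise size condition.

### What is new

We replace this machinery by a direct proof of the inequality
$$(T^*f)^\downarrow(t)\le (T^*f)^\downarrow(2t)+\frac Ct\int_0^t|f|^\downarrow(s)\,ds \qquad (t>0), \tag{3}$$
where $\downarrow$ denotes the decreasing rearrangement. It follows from a weak oscillation condition that each of (i)–(iv) implies, and summing it gives both (ii) and (iv).

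The idea is to choose a Calderón–Zygmund decomposition of $f$ for each $t$, so that the bad part matters only on a set of measure at most $t/2$. The good part is bounded, and one stopping-time step handles it.

The proof also needs fewer hypotheses. In [9], condition (1) is assumed for $K(y,x)$ as well as for $K(x,y)$, and we do not use this.

Inequalities of the form (3) go back to Bennett, DeVore and Sharpley [2] and to Bagby and Kurtz [1]. The latter treat maximal singular integrals with smooth kernels by comparison with the Hardy–Littlewood maximal function. Our three lemmas are streamlined forms of known arguments, credited below and proved in full. Apart from basic measure theory, we quote only Lebesgue's differentiation theorem and Hardy's inequality.

## 2. Preliminaries

We use four elementary properties of CZ sets, essentially due to Hebisch and Steger [4]. They are verified in the Appendix.

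- **(G1)** There is $\kappa=\kappa(n)\ge2$ such that $\operatorname{diam}R\le(\kappa-1)r_R$ and $|R^*|\le\kappa|R|$ for all $R$.
- **(G2)** Every point lies in a CZ set of any prescribed radius.
- **(G3)** For every $N$, there is a locally finite partition of $S$ into CZ sets of measure at least $N$.
- **(G4)** Every $R$ splits into $2$ or $2^n$ CZ sets of equal measure, its *children*, of radius $r_R$ or $r_R/2$. Along any chain of successive children the radii tend to $0$.

**Stopping sets.** For $h\in L^1$ and $\alpha>0$ there are disjoint CZ sets $R_j$ with
$$\alpha<\langle|h|\rangle_{R_j}\le2^n\alpha,\qquad |h|\le\alpha\ \text{ a.e. outside }\textstyle\bigcup_jR_j. \tag{4}$$
Their union is bounded if $h$ has compact support. To find them, start from (G3) with $N\ge\|h\|_1/\alpha$, and take the maximal descendants on which the mean of $|h|$ exceeds $\alpha$. The last assertion of (4) follows from Lebesgue's differentiation theorem, because CZ sets of radius less than $1$ are Euclidean boxes of bounded eccentricity.

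**Annuli.** By (G1) and the triangle inequality,
$$x\in R\ \Longrightarrow\ B(x,r_R)\subset R^*\subset B(x,\kappa r_R), \tag{5}$$
$$z\notin R^*,\ \ y,y'\in R\ \Longrightarrow\ d(z,y)\le\kappa\, d(z,y'). \tag{6}$$
Put $A(x,r)=\{y: r/\kappa\le d(x,y)\le\kappa^2r\}$. After multiplying $K$ by a positive constant, we may assume that the supremum in (2) is at most $1$ and, by (1), that
$$\int_{A(x,r)}|K(x,y)|\,dy\le1\qquad\text{for all } x \text{ and } r. \tag{7}$$
If $x\notin R^*$, then $R\subset A(x,d(x,R))$ by (6). Hence
$$\int_R|K(x,y)|\,dy\le1\qquad(x\notin R^*). \tag{8}$$

**Rearrangements.** For $u\ge0$ let $u^\downarrow(t)=\inf\{\lambda\ge0:|\{u>\lambda\}|\le t\}$. Thus $u^\downarrow(t)\le\lambda$ if and only if $|\{u>\lambda\}|\le t$. Recall that
$$\|u\|_p=\|u^\downarrow\|_{L^p(0,\infty)},\qquad \|u\|_{1,\infty}=\sup_{t>0}t\,u^\downarrow(t),\qquad \int_Eu\le\int_0^{|E|}u^\downarrow .$$
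Given $f$, put $F(t)=t^{-1}\int_0^t|f|^\downarrow$. Clearly $F(t)\le\|f\|_1/t$. Hardy's inequality states that $\|F\|_{L^p(0,\infty)}\le\frac p{p-1}\|f\|_p$ for $1<p<\infty$.

## 3. Three lemmas

The first lemma is the classical fact that the distant part of $f$ contributes almost a constant. Compare the proof of (iv)$\Rightarrow$(i) in [9].

**Lemma 1.** *For $f\in L_c^\infty$ and every $R$, there is a real number $c$ such that*
$$|T^*f-c|\le T^*(f1_{R^*})+2\|f\|_\infty\quad\text{on }R.$$

*Proof.* Let $h=f1_{S\setminus R^*}$. By (1), $T^*h$ is finite on $R$. By sublinearity, it suffices to show that $T^*h(x)\le T^*h(x')+2\|f\|_\infty$ for all $x,x'\in R$. Any value of $T^*h$ on $R$ then serves as $c$.

Given $P\ni x$, use (G2) to choose $P'\ni x'$ with the same radius $r$. Let $D=(P^*\triangle P'^*)\setminus R^*$. For $y\in D$, by (5), one of the distances $d(x,y)$ and $d(x',y)$ is less than $\kappa r$ and the other is at least $r$. By (6), each is at most $\kappa$ times the other. So $D\subset A(x,r)$, and (2) and (7) give
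$$|T_Ph(x)-T_{P'}h(x')|\le\|f\|_\infty\Big(\int_{S\setminus R^*}|K(x,y)-K(x',y)|\,dy+\int_D|K(x,y)|\,dy\Big)\le2\|f\|_\infty .$$
Take the supremum over $P\ni x$. ∎

The second lemma is Grafakos's estimate for the bad part ([3, Lemma 1], [9, Lemma 4.1]). We shorten its proof by subtracting the mean of the kernel and using a single annulus.

**Lemma 2.** *Let $f\in L_c^\infty$ and $\alpha>0$. Let $R_j$ be disjoint CZ sets with bounded union $\Omega$ and with $\langle|f|\rangle_{R_j}\le\alpha$. Let $g$ equal $\langle f\rangle_{R_j}$ on each $R_j$, and equal $f$ outside $\Omega$. Then*
$$|\{T^*(f-g)>4\alpha\}|\le2\kappa|\Omega| .$$

*Proof.* The function $b=f-g$ vanishes outside $\Omega$ and satisfies $\int_{R_j}b=0$ and $\int_{R_j}|b|\le2\alpha|R_j|$. Let $\Omega^*=\bigcup_jR_j^*$. For $x\notin\Omega^*$ put $k_j(x)=\langle K(x,\cdot)\rangle_{R_j}$. For every $P\ni x$,
$$T_Pb(x)=\sum_j\int_{R_j\setminus P^*}\big(K(x,y)-k_j(x)\big)b(y)\,dy+\sum_jk_j(x)\int_{R_j\setminus P^*}b .$$

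The modulus of the first sum is at most
$$H(x)=\sum_j\int_{R_j}|K(x,y)-k_j(x)|\,|b(y)|\,dy,$$
which does not depend on $P$. Averaging (2) over $y'\in R_j$ and using Fubini's theorem, we get
$$\int_{S\setminus\Omega^*}H\le\|b\|_1\le2\alpha|\Omega| .$$

A term of the second sum vanishes unless $R_j$ meets both $P^*$ and its complement. In that case, by (5), $R_j$ contains a point at distance less than $\kappa r_P$ from $x$ and a point at distance at least $r_P$ from $x$. So $R_j\subset A(x,r_P)$ by (6). As the $R_j$ are disjoint, the modulus of the second sum is at most $2\alpha\int_{A(x,r_P)}|K(x,y)|\,dy\le2\alpha$.

Thus $T^*b\le H+2\alpha$ outside $\Omega^*$. Chebyshev's inequality and (G1) give $|\{T^*b>4\alpha\}|\le|\Omega^*|+|\Omega|\le2\kappa|\Omega|$. ∎

For a measurable function $v:S\to[0,\infty]$, write $\operatorname{osc}v\le\beta$ if for every $R$ there is a real number $c_R$ with
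$$|\{x\in R:|v(x)-c_R|>\beta\}|\le2^{-n-4}|R| .$$
This is the weak form of BMO due to John [6] and Strömberg [11]. The third lemma is a single step of the argument of John and Nirenberg [7].

**Lemma 3.** *If $\operatorname{osc}v\le\beta$, then $|\{v>\lambda+2\beta\}|\le\frac18|\{v>\lambda\}|$ for every $\lambda\geq 0$.*

*Proof.* We may assume that $E=\{v>\lambda\}$ has finite measure. Apply (4) to $1_E$ at level $2^{-n-1}$. The sets $R_j$ cover $E$ up to a null set, and
$$|E\cap R_j|\le\tfrac12|R_j|,\qquad \sum_j|R_j|\le2^{n+1}|E| .$$
Since $\frac12+2^{-n-4}<1$, some point of $R_j$ satisfies both $v\le\lambda$ and $|v-c_{R_j}|\le\beta$. Hence $c_{R_j}\le\lambda+\beta$, and so $|R_j\cap\{v>\lambda+2\beta\}|\le2^{-n-4}|R_j|$. Sum over $j$. ∎

## 4. Proof of the theorem

Consider the following condition.

**(O)** *There is a constant $\gamma$ such that $\operatorname{osc}T^*f\le\gamma\|f\|_\infty$ for all $f\in L_c^\infty$.*

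Since (ii)$\Rightarrow$(iii) is trivial, it is enough to prove
$$\text{(iii)}\Rightarrow\text{(i)}\Rightarrow\text{(O)},\qquad \text{(iv)}\Rightarrow\text{(O)},\qquad \text{(O)}\Rightarrow\text{(ii) and (iv)}.$$

**(iii)$\Rightarrow$(i).** By Hölder's inequality and (G1),
$$\langle T^*(f1_{R^*})\rangle_R\le\kappa^{1/p}\,\|T^*\|_{L^p\to L^p}\|f\|_\infty .$$
Now use Lemma 1 and the inequality $\langle|u-\langle u\rangle_R|\rangle_R\le2\langle|u-c|\rangle_R$.

**(i)$\Rightarrow$(O).** This is Chebyshev's inequality, with $c_R=\langle T^*f\rangle_R$.

**(iv)$\Rightarrow$(O).** By (G1),
$$|\{T^*(f1_{R^*})>\lambda\|f\|_\infty\}|\le\kappa\lambda^{-1}\|T^*\|_{L^1\to L^{1,\infty}}|R| .$$
Fix $\lambda$ so large that the right side is at most $2^{-n-4}|R|$, and use Lemma 1.

**(O)$\Rightarrow$(ii) and (iv).** Fix a nonzero $f\in L_c^\infty$ and put $u=T^*f$.

*Step 1: inequality (3) holds.* Fix $t>0$ and apply (4) to $f$ at level $\alpha=4\kappa F(t)$. The union $\Omega$ of the stopping sets is bounded, and
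$$\alpha|\Omega|\le\int_\Omega|f|\le\max(t,|\Omega|)\,F(t).$$
This forces $4\kappa|\Omega|\le t$.

Let $g$ be as in Lemma 2, and put $v=T^*g$ and $\delta=2^n\alpha$. By (4), $\|g\|_\infty\le\delta$, so $\operatorname{osc}v\le\gamma\delta$. Also $\langle|f|\rangle_{R_j}\le\delta$, so Lemma 2 applies with $\delta$ in place of $\alpha$. By sublinearity, outside a set of measure at most $t/2$ we have
$$u\le v+4\delta\qquad\text{and}\qquad v\le u+4\delta .$$
We may assume that $\lambda=u^\downarrow(2t)$ is finite. Then Lemma 3 gives
$$
\begin{aligned}
|\{u>\lambda+8\delta+2\gamma\delta\}|
&\le \tfrac t2+|\{v>\lambda+4\delta+2\gamma\delta\}|\\
&\le \tfrac t2+\tfrac18\,|\{v>\lambda+4\delta\}|\\
&\le \tfrac t2+\tfrac18\big(\tfrac t2+|\{u>\lambda\}|\big)\\
&\le \tfrac t2+\tfrac18\big(\tfrac t2+2t\big)<t .
\end{aligned}
$$
Therefore $u^\downarrow(t)\le u^\downarrow(2t)+CF(t)$, with $C=2^{n+2}\kappa(8+2\gamma)$.

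*Step 2: $u^\downarrow(t)\to0$ as $t\to\infty$.* Let $\varepsilon>0$. Take the partition in (G3) with $N=\|f\|_1/\varepsilon$, and let $R_1,\dots,R_m$ be its members that meet the support of $f$. Then $\sum_j\langle|f|\rangle_{R_j}\le\varepsilon$. By (8), the function $g=\sum_j\langle f\rangle_{R_j}1_{R_j}$ satisfies $T^*g\le\varepsilon$ outside $\bigcup_jR_j^*$. Together with Lemma 2, this shows that $|\{u>5\varepsilon\}|<\infty$. Hence $u^\downarrow(t)\le5\varepsilon$ for large $t$.

*Step 3: summation.* Iterating Step 1 and using Step 2, we obtain
$$u^\downarrow(t)\le C\sum_{k\ge0}F(2^kt).$$
Since $F(t)\le\|f\|_1/t$, this gives $\|T^*f\|_{1,\infty}\le2C\|f\|_1$, which is (iv). For $1<p<\infty$, Minkowski's and Hardy's inequalities give
$$\|T^*f\|_p\le C\sum_{k\ge0}2^{-k/p}\,\|F\|_{L^p(0,\infty)}\le\frac{2Cp^2}{p-1}\,\|f\|_p,$$
which is (ii). The theorem is proved. ∎

## 5. Operators bounded on $L^2$

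Condition (O) also gives the companion result [9, Theorem 4.2], without the maximal theorem for CZ sets. We use Cotlar's classical averaging argument, as in [3] and [9], but only on the descendants of one set.

**Corollary.** *Assume (1) and (2). Let $T$ be a bounded linear operator on $L^2$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for $f\in L_c^\infty$ and almost every $x\notin\operatorname{supp}f$. Then (i)–(iv) hold.*

*Proof.* We keep the normalization of Section 2 and put $\tau=\kappa^{1/2}\|T\|_{L^2\to L^2}$. By Lemma 1, condition (O) follows if we show that, whenever $|f|\le1_{R^*}$,
$$|\{x\in R:T^*f(x)>2^{n+4}\tau+\tau+2\}|\le2^{-n-4}|R|. \tag{9}$$

For every $P$, Cauchy–Schwarz and (G1) give $\langle|T(f1_{P^*})|\rangle_P\le\tau$. In particular $\langle|Tf|\rangle_R\le\tau$. Moreover, $T_Pf=Tf-T(f1_{P^*})$ almost everywhere on $P$, and by (2) any two values of $T_Pf$ on $P$ differ by at most $1$. Averaging over $P$ gives
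$$|T_Pf(x)|\le\langle|Tf|\rangle_P+\tau+1\qquad(x\in P). \tag{10}$$

Let $x\in R\cap P$. If $r_P\ge r_R$, then $R^*\setminus P^*\subset A(x,r_R)$ by (5), so $|T_Pf(x)|\le1$. Otherwise, (G4) gives a descendant $P'\ni x$ of $R$ with $r_{P'}\le r_P<2r_{P'}$. Then $P^*\triangle P'^*\subset A(x,r_{P'})$ by (5), so $|T_Pf(x)|\le|T_{P'}f(x)|+1$.

By (10), every point of the set in (9) therefore lies in a descendant $P'$ of $R$ with $\langle|Tf|\rangle_{P'}>2^{n+4}\tau$. The maximal such descendants are disjoint. Since $\langle|Tf|\rangle_R\le\tau$, their total measure is at most $2^{-n-4}|R|$. ∎

## Appendix: verification of (G1)–(G4)

Put
$$\varphi(r)=\min(r,1)\,e^{2\max(r,1)},\qquad \psi(r)=\min(r,1)\,e^{8\max(r,1)}.$$
Then $R=Q\times[ae^{-r},ae^r)$ is a CZ set exactly when $\varphi(r)\le L/a<\psi(r)$. Its measure is $2rL^n$.

**(G1).** Every point of $R$ is within distance $r$ of the slice $Q\times\{a\}$. For two points of this slice,
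$$d\big((\xi,a),(\xi',a)\big)=2\operatorname{arsinh}\frac{|\xi-\xi'|}{2a}\le2\log\big(1+\sqrt n\,\psi(r)\big)\le C_nr .$$
This bounds the diameter.

A unit-speed curve starting in $R$ has, at time $s$, height between $ae^{-r-s}$ and $ae^{r+s}$. Its Euclidean speed equals its height. Up to time $r$, its horizontal displacement is therefore at most $ae^{2r}(1-e^{-r})\le a\varphi(r)\le L$. Hence $R^*\subset\overline{3Q}\times[ae^{-2r},ae^{2r}]$, and $|R^*|\le2\cdot3^n|R|$.

**(G2).** Since $\psi\ge2\varphi$, for all $a$ and $r$ some power of two is an admissible side $L$. So every slab $\mathbb R^n\times[ae^{-r},ae^r)$ is tiled by CZ sets of radius $r$ with a common side $L$.

**(G3).** We may assume $N\ge1$. Cut $S$ into slabs at the heights $\exp(\pm3^kN)$, $k\ge0$, and tile each slab as in (G2). Each slab has $r\ge N$ and $a\in\{1,e^{2r},e^{-2r}\}$. Thus $L\ge ae^{2r}\ge1$, and every tile has measure at least $2N$.

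**(G4).** If $L/a\ge2\varphi(r)$, split $Q$ into its $2^n$ dyadic children. Otherwise, cut $R$ at height $a$. The two halves have parameters $r/2$ and $a'=ae^{\pm r/2}$. They are CZ sets because
$$\varphi(r/2)\le e^{-r/2}\varphi(r)\le L/a'<2e^{r/2}\varphi(r)\le\psi(r/2).$$
The first inequality holds because $e^{-r}\varphi(r)$ is increasing. The last holds because $2e^{r/2}\varphi(r)\le4\min(r/2,1)\,e^{5\max(r/2,1)}$ and $4<e^3$.

A splitting of the first kind halves $L$ and fixes $a$ and $r$, so it cannot be repeated indefinitely. Hence the radii tend to $0$ along every chain. ∎
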